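\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[A short proof that the reducts of the random graph are model-complete]{A short proof that the reducts of the random graph\\ are model-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{{\mathscr M}}

\begin{document}

\begin{abstract}
Bodirsky and Pinsker proved that the permutations of a closed
transformation monoid containing the automorphisms of the random graph
are dense in the monoid, unless one of its members is constant or is an
injection onto a clique or an independent set. We give a short proof of
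this theorem from the extension property and the pigeonhole principle.
It needs no Ramsey theorem, no canonical functions, and no knowledge of
the closed groups which can occur. The model-completeness of all reducts
of the random graph follows.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V;E)$ be the random graph. For finite disjoint sets
$U,U'\subseteq V$, write $W(U,U')$ for the set of vertices outside
$U\cup U'$ which are joined to every vertex of $U$ and to none of $U'$.
Among countable graphs, $G$ is characterized by the \emph{extension
property}: all the sets $W(U,U')$ are infinite.

Thomas~\cite{Thomas91} showed that exactly five closed permutation
groups contain $\Aut(G)$. Bodirsky and Pinsker~\cite{BP09} turned to
closed transformation monoids containing $\Aut(G)$, and proved that such
a monoid is the closure of a group unless it contains one of three
degenerate operations. They concluded that every \emph{reduct} of $G$,
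that is, every relational structure on $V$ which is first-order
definable in $G$, is model-complete.

The purpose of this note is to prove their theorem by elementary means.
The proof combines two facts. In the absence of the degenerate
operations, the image of \emph{every} member of the monoid contains a
copy of $G$. On the other hand, the monoid always has \emph{some} member
on whose image all of its operations can be locally undone. By
homogeneity they can then be locally undone everywhere, and a
back-and-forth argument produces the permutations.

\section{Results}

A monoid $\M$ of mappings from $V$ to $V$ is \emph{closed} iff it
contains every mapping which agrees on each finite set with some member
of $\M$. Closed permutation groups are defined in the same way, with
permutations in place of mappings. A subset of $\M$ is \emph{dense} iff
every member of $\M$ agrees on each finite set with a member of the
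subset. Fix injections $e_E,e_N\colon V\to V$ whose images are a clique
and an independent set, respectively.

\begin{theorem}[of~\cite{BP09}]\label{thm:main}
Let $\M\supseteq\Aut(G)$ be a closed monoid. Then at least one of the
following holds.
\begin{enumerate}
\item Some operation in $\M$ is constant.
\item $e_E\in\M$.
\item $e_N\in\M$.
\item The permutations in $\M$ form a closed group which is dense in
$\M$, and which therefore generates $\M$ as a closed monoid.
\end{enumerate}
\end{theorem}

The proof in~\cite{BP09,BP14} applies the Ramsey theorem of
Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and Abramson and
Harrington~\cite{AH} to graphs with constants. It then analyzes the
resulting canonical behaviors above each of the proper groups on Thomas'
list. As noted in~\cite{BP14}, the theorem also follows from Thomas'
work on pseudo-reducts~\cite{Thomas96}.

The shortest earlier route that we know, and the closest to ours, is due
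to Mottet and Pinsker~\cite{MP21,MP22}, who determine the model-complete
cores of the reducts of $G$; see also~\cite[Lemma~5.25]{BB}. They take a
function from a minimal closed left ideal of the monoid, make it
canonical using the Ramsey property of ordered graphs, iterate it until
it is range-rigid, and identify the homogeneous structure associated
with its range.

From this approach we keep the idea of examining the image of a single
minimal function. Our Lemma~\ref{lem:reversible} is a version of a known
step in the construction of model-complete
cores~\cite{Bodirsky07}, \cite[Section~5]{BKOPP}, and the final
back-and-forth argument is the one used in~\cite[Lemma~11]{MP21}. The
simplification is that the function need not be made regular in any way.
It is enough to find a copy of $G$ in its image, and
Proposition~\ref{prop:image} does so directly. The method used there,
greedy embedding along large sets, goes back to Erd\H{o}s, Hajnal and
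P\'osa~\cite{EHP} and Erd\H{o}s and Hajnal~\cite{EH}; a related argument
for finite pseudo-random graphs appears in~\cite[Section~5]{FS}.

The proof occupies Sections~\ref{sect:notation}--\ref{sect:proof} and
relies on none of the results just mentioned. In particular, Thomas'
classification is neither used nor, in contrast to~\cite{BP09},
re-derived.

\section{Model-theoretic corollaries}

We recall how the result in the title is obtained in~\cite{BP09}. A
structure is \emph{model-complete} iff all embeddings between models of
its theory are elementary. Reducts of $G$ are $\omega$-categorical
(see~\cite{Hodges}), so by the L\"owenheim--Skolem theorem it suffices to
check this for their self-embeddings.

\begin{cor}[of~\cite{BP09}]
Each reduct $\Gamma$ of $G$ is model-complete.
\end{cor}
\begin{proof}
The self-embeddings of $\Gamma$ form a closed monoid
$\M\supseteq\Aut(G)$ of injections. They are elementary if
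$\Aut(\Gamma)$ is dense in $\M$, which is what Case~(4) of
Theorem~\ref{thm:main} says. Case~(1) is impossible. In the remaining
cases, $\M$ contains some $e\in\{e_E,e_N\}$. For every tuple $a$ and
every permutation $\pi$ of $V$, an automorphism of $G$ sends $e(a)$ to
$e(\pi(a))$, so $a$ and $\pi(a)$ satisfy the same relations of $\Gamma$.
Hence $\Aut(\Gamma)$ contains all permutations, and is again dense
in~$\M$.
\end{proof}

In a model-complete structure every formula is equivalent to an
existential one. Thus first-order and existential interdefinability
coincide for reducts of $G$, and Thomas' list classifies them up to
either notion.

\section{Additional notions and notation}\label{sect:notation}

Enumerate $V$ as $v_1,v_2,\ldots$, and put $V_n=\{v_1,\ldots,v_n\}$ for
$n\geq 0$. Subsets of $V$ are regarded as induced subgraphs of $G$, and
a \emph{copy} of such a set is a subset of $V$ isomorphic to it. We
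write $N(x,y)$ iff $x$ and $y$ are distinct and non-adjacent, so that
each pair of vertices satisfies exactly one of the relations $=$, $E$,
$N$. In analogy with $e_E$ and $e_N$, we let $e_=$ be a fixed constant
operation.

An \emph{orbit} is an orbit of $\Aut(G)$ on $n$-tuples, for some $n$. We
use the standard consequence of the extension property that $G$ is
\emph{homogeneous}: two $n$-tuples lie in the same orbit iff
corresponding pairs of entries satisfy the same relations among $=$,
$E$, $N$. In particular, for each $n$ there are finitely many orbits.

\section{Combinatorial preliminaries}

The following sets are those which witness the extension property away
from finitely many vertices.

\begin{defn}
A set $X\subseteq V$ is \emph{large} iff there is a finite
$F\subseteq V$, called an \emph{exceptional set} for $X$, such that
$X\cap W(U,U')$ is infinite for all finite disjoint
$U,U'\subseteq V\setminus F$. Otherwise, $X$ is \emph{small}.
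\end{defn}

Clearly $V$ is large, while finite sets and subsets of small sets are
small.

\begin{lem}\label{lem:large}\
\begin{enumerate}
\item[(i)] A finite union of small sets is small.
\item[(ii)] If $X$ is large with exceptional set $F$, and
$K\subseteq V\setminus F$ is a copy of $V_n$, then the set of all
$x\in X$ for which $K\cup\{x\}$ is a copy of $V_{n+1}$ is large.
\item[(iii)] A large set contains a copy of every $V_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X_1,X_2$ be small, and let $F$ be finite. Choose $U_1,U_1'$
outside $F$, and then $U_2,U_2'$ outside $F\cup U_1\cup U_1'$, such that
both sets $X_i\cap W(U_i,U_i')$ are finite. Then $X_1\cup X_2$ has
finite intersection with $W(U_1\cup U_2,U_1'\cup U_2')$, so $F$ is not
an exceptional set for it.

(ii) For a suitable splitting of $K$ into $U$ and $U'$, the set in
question contains $X\cap W(U,U')$, which is large with exceptional set
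$F\cup K$.

(iii) Start with $K=\emptyset$ and apply (ii) repeatedly, always
choosing the new vertex outside $F$.
\end{proof}

\section{Finding the random graph in the image of a mapping}

\begin{proposition}\label{prop:image}
Let $\M\supseteq\Aut(G)$ be a closed monoid which contains none of
$e_=$, $e_E$, $e_N$. Then the image of every $g\in\M$ contains a copy
of $G$.
\end{proposition}
\begin{proof}
Let $R$ be one of $=$, $E$, $N$. Call a set $K\subseteq V$ an
\emph{$R$-set} iff $R(g(x),g(y))$ for all distinct $x,y\in K$. For
$X\subseteq V$, put
\[
m_R(X)=\sup\{n \mid \text{some copy of $V_n$ in $X$ is an $R$-set}\}.
\]
These numbers are finite. Indeed, if some copy of $V_n$ is an $R$-set,
then by homogeneity there are $\alpha,\beta\in\Aut(G)$ such that
$\alpha g\beta$ agrees with $e_R$ on $V_n$. Since $\M$ is closed and
$e_R\notin\M$, this cannot happen for all $n$. Taking $R$ to be
equality, we see from Lemma~\ref{lem:large}(iii) that every fiber of $g$
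is small.

Choose a large set $Z$ for which $m_E(Z)+m_N(Z)$ is least possible. As
$m_E$ and $m_N$ are monotone, each of them takes the same value on all
large subsets of $Z$. For $R\in\{E,N\}$ and $x\in Z$, write
\[
Z(x,R)=\{y\in Z \mid R(g(x),g(y))\}.
\]

\smallskip
\noindent\emph{Claim. If $Y\subseteq Z$ is large and $R\in\{E,N\}$, then
$X=\{x\in Z \mid Y\cap Z(x,R)\text{ is small}\,\}$ is small.}
\smallskip

By symmetry, let $R=N$. Suppose that $X$ is large. Let $F$ be an
exceptional set for $Y$, and let $n=m_E(Z)$. Being a large subset of
$Z$, the set $X\setminus F$ contains a copy $K$ of $V_n$ which is an
$E$-set. For each $x\in K$ the set $Y\setminus Z(x,E)$ is small, since
it is covered by $Y\cap Z(x,N)$ and a fiber of $g$. By
Lemma~\ref{lem:large}(i) and~(ii), some $y\in Y$ avoids these $n$ small
sets and extends $K$ to a copy of $V_{n+1}$. This copy is an $E$-set
in $Z$, contradicting $n=m_E(Z)$. The claim is proved.

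\smallskip
We now choose $x_1,x_2,\ldots\in Z$ such that $v_i\mapsto g(x_i)$ is an
embedding of $G$, taking care that after $n$ steps all the $2^n$
\emph{cells}
\[
Z\cap Z(x_1,R_1)\cap\cdots\cap Z(x_n,R_n),\qquad
R_1,\ldots,R_n\in\{E,N\},
\]
are large. For $n=0$ the only cell is $Z$. Suppose that
$x_1,\ldots,x_n$ have been chosen. By the claim and
Lemma~\ref{lem:large}(i), all $x\in Z$ outside a small set have the
property that $Y\cap Z(x,E)$ and $Y\cap Z(x,N)$ are large for every cell
$Y$. We can therefore pick $x_{n+1}$ with this property from the cell in
which each $R_i$ is the relation holding between $v_i$ and $v_{n+1}$.
This extends the embedding, and the new cells are large.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

Throughout this section, $\M\supseteq\Aut(G)$ is a closed monoid.

\begin{defn}
A finite set $A\subseteq V$ is \emph{reversible} iff for every $f\in\M$
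there is $h\in\M$ such that $hf$ is the identity on $A$.
\end{defn}

Subsets of a reversible set are reversible. So are its copies, since by
homogeneity they are its images under automorphisms of $G$, and these
are invertible in $\M$.

\begin{lem}\label{lem:reversible}
There is $g\in\M$ such that all finite subsets of the image of $g$ are
reversible.
\end{lem}
\begin{proof}
Write $a_n=(v_1,\ldots,v_n)$. For each $f\in\M$, the set
$\M f(a_n)=\{hf(a_n)\mid h\in\M\}$ is a union of finitely many orbits.
Choose $f_n\in\M$ for which their number is least. For every $f\in\M$,
the inclusion $\M ff_n(a_n)\subseteq\M f_n(a_n)$ is then an equality, so
$hff_n(a_n)=f_n(a_n)$ for some $h\in\M$. Thus $f_n[V_n]$ is reversible.

By the pigeonhole principle, there are infinite sets
$I_1\supseteq I_2\supseteq\cdots$ of positive integers such that for
each $k$ the tuples $f_n(a_k)$, $n\in I_k$, lie in a single orbit $O_k$.
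Some tuple in $O_k$ extends to a tuple in $O_{k+1}$, and hence all of
them do. So we can define $g(v_1),g(v_2),\ldots$ successively in such a
way that $g(a_k)\in O_k$ for all $k$. On each $V_k$, the mapping $g$
agrees with $\alpha f_n$ for some $\alpha\in\Aut(G)$ and some $n\geq k$.
Therefore $g\in\M$, and $g[V_k]$ is reversible, being a copy of a subset
of $f_n[V_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that (1), (2) and (3) fail, and take $g$ from
Lemma~\ref{lem:reversible}. By Proposition~\ref{prop:image}, every
finite subset of $V$ has a copy in the image of $g$, and so is
reversible. In other words, the set $P$ of restrictions of members of
$\M$ to finite sets consists of injections and is closed under taking
inverses.

Any $p\in P$ can be extended within $P$ so as to have a given vertex in
its domain. Applying this to $p^{-1}$, we see that the same is true for
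its image. Alternating between the two steps for $v_1,v_2,\ldots$, we
extend $p$ to a permutation of $V$ whose finite restrictions all lie in
$P$, and which thus belongs to $\M$. So the permutations in $\M$ are
dense in $\M$. If $\pi$ is any one of them, then the finite restrictions
of $\pi^{-1}$ lie in $P$, whence $\pi^{-1}\in\M$. They therefore form a
group, which is closed because $\M$ is. This is~(4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} F.~G. Abramson and L.~Harrington.
Models without indiscernibles.
\emph{J. Symbolic Logic} 43 (1978), 572--600.

\bibitem{BKOPP} L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~V. Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures.
\emph{J. Math. Logic} 19 (2019). arXiv:1612.07551.

\bibitem{Bodirsky07} M.~Bodirsky.
Cores of countably categorical structures.
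\emph{Logical Methods in Computer Science} 3 (2007). arXiv:cs/0612069.

\bibitem{BB} M.~Bodirsky and B.~Bodor.
Structures preserved by primitive actions of $S_\omega$.
arXiv:2501.03789, 2025.

\bibitem{BP09} M.~Bodirsky and M.~Pinsker.
All reducts of the random graph are model-complete.
arXiv:0903.2553, 2009.

\bibitem{BP14} M.~Bodirsky and M.~Pinsker.
Minimal functions on the random graph.
\emph{Israel J. Math.} 200 (2014), 251--296.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal.
Ramsey-type theorems.
\emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{EHP} P.~Erd\H{o}s, A.~Hajnal, and L.~P\'osa.
Strong embeddings of graphs into colored graphs.
In \emph{Infinite and Finite Sets (Keszthely, 1973)}, North-Holland, 1975, 585--595.

\bibitem{FS} J.~Fox and B.~Sudakov.
Induced Ramsey-type theorems.
\emph{Adv. Math.} 219 (2008), 1771--1800.

\bibitem{Hodges} W.~Hodges.
\emph{A Shorter Model Theory}.
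Cambridge University Press, 1997.

\bibitem{MP21} A.~Mottet and M.~Pinsker.
Cores over Ramsey structures.
\emph{J. Symbolic Logic} 86 (2021), 352--361. arXiv:2004.05936.

\bibitem{MP22} A.~Mottet and M.~Pinsker.
Smooth approximations and CSPs over finitely bounded homogeneous structures.
In \emph{Proceedings of LICS 2022}. arXiv:2011.03978.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Ramsey classes of set systems.
\emph{J. Combin. Theory Ser. A} 34 (1983), 183--201.

\bibitem{Thomas91} S.~Thomas.
Reducts of the random graph.
\emph{J. Symbolic Logic} 56 (1991), 176--181.

\bibitem{Thomas96} S.~Thomas.
Reducts of random hypergraphs.
\emph{Ann. Pure Appl. Logic} 80 (1996), 165--193.

\end{thebibliography}

\end{document}
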